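\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Sharp restriction type estimates on two-step Lie groups]{Sharp restriction type estimates and restriction theorems on two-step stratified Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

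\begin{abstract}
We prove truncated restriction type estimates on every two-step stratified Lie group in the optimal range $1\le p\le 2(d_1+1)/(d_1+3)$, where $d_1$ is the dimension of the first layer. We also characterize the sub-Laplacians that satisfy a genuine restriction estimate for some $p>1$. All M\'etivier groups with center of dimension at least two have such an estimate, but the Stein--Tomas range can fail. As an application, we enlarge the known range of sharp Bochner--Riesz summability on every M\'etivier group, including the Heisenberg groups.
\end{abstract}

\subjclass[2020]{42B15, 22E25, 22E30, 43A85}
\keywords{Two-step stratified Lie group, sub-Laplacian, restriction estimate, Bochner--Riesz mean}

\maketitle

\section{Introduction}

\subsection{Restriction estimates}

Put $p_m=2(m+1)/(m+3)$. By the Stein--Tomas theorem and Knapp's example, the Fourier transform maps $L^p(\R^m)$ boundedly to $L^2(S^{m-1})$ exactly when $1\le p\le p_m$, see \cite{St93}. For $L=-\Delta$, an equivalent formulation is that for each compact set $A\subseteq(0,\infty)$,
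\begin{equation}\label{eq:R}
\norm{F(L)}_{p\to2}\le C_A\norm{F}_2\quad\text{for all bounded Borel $F$ supported in $A$}.\tag{$\mathrm R_p$}
\end{equation}
This form of the restriction estimate makes sense for any non-negative self-adjoint operator. It is the classical route to Bochner--Riesz summability \cite{Fe73}.

Consider now a sub-Laplacian on a two-step stratified Lie group whose layers have dimensions $d_1$ and $d_2$. M\"uller \cite{Mu90} showed that on Heisenberg groups \eqref{eq:R} holds only for $p=1$. On Heisenberg type groups it holds for $1\le p\le p_{d_2}$ \cite{LW11}. The same range was asserted for all M\'etivier groups in \cite{CC13}, but that proof contains an error, see the discussion in \cite{Ni}. For the free two-step group on three generators, mixed norm estimates with central exponent up to $6/5$ appear in the preprint \cite{CC17}.

Niedorf \cite{Ni} found a substitute for \eqref{eq:R} on all two-step groups, valid for $1\le p\le\min\{p_{d_1},p_{d_2}\}$. It involves a truncation of the central frequency and a norm of $F$ stronger than the $L^2$-norm. He recorded as open whether \eqref{eq:R} itself holds beyond Heisenberg type groups. His method gives sharp multiplier theorems on M\'etivier groups for $p\le p_{d_2}$, with a smaller range in two exceptional cases \cite{NiH,NiM}. This says nothing for $p>1$ on Heisenberg groups, where M\"uller, Niedorf, Seeger and Stovall \cite{MNSS} recently reached $p\le 2(d_1+2)/(d_1+5)$ by Fourier integral operator methods. They ask for improvements in the M\'etivier case.

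\subsection{Statement of the main results}

Let $G$ be a two-step stratified Lie group with Lie algebra $\g=\g_1\oplus\g_2$, and let $d_i=\dim\g_i\geq1$ and $d=d_1+d_2$. Fix bases $X_1,\dots,X_{d_1}$ of $\g_1$ and $U_1,\dots,U_{d_2}$ of $\g_2$, declare their union orthonormal, and set
\[
L=-(X_1^2+\dots+X_{d_1}^2),\qquad U=\big(-(U_1^2+\dots+U_{d_2}^2)\big)^{1/2}.
\]
For $\mu\in\g_2^*$, define $J_\mu$ by $\langle J_\mu x,x'\rangle=\mu([x,x'])$. The group is \emph{M\'etivier} if $J_\mu$ is invertible for all $\mu\ne0$.

For $M>0$ and $2\le q<\infty$, write $I_K=[\frac{K-1}M,\frac KM)$ and
\[
\norm F_{M,2}^2=\frac1M\sum_{K\in\Z}\sup_{I_K}|F|^2,\qquad
\norm F_{M,2,q}^2=\frac1M\sum_{K\in\Z}\Big(M\int_{I_K}|F|^q\Big)^{2/q}.
\]
The first norm is due to Cowling and Sikora \cite{CS01}. By H\"older's inequality,
\begin{equation}\label{eq:norms}
\norm F_2\le\norm F_{M,2,q}\le\norm F_2^{2/q}\norm F_{M,2}^{1-2/q}\le \norm F_{M,2}.
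\end{equation}

\begin{theorem}\label{thm:main}
Let $G$ be any two-step stratified Lie group, $1\le p\le p_{d_1}$ and $1/q=1/p-1/2$. Let $A\subseteq(0,\infty)$ be compact, and let $\chi:[0,\infty)\to\C$ be a bounded Borel function with bounded support. Then, for all bounded Borel functions $F$ supported in $A$ and all $\ell\in\Z$,
\begin{equation}\label{eq:main}
\norm{F(L)\chi(2^\ell U)}_{p\to2}\le C_{A,p,\chi}\,2^{-\ell d_2(\frac1p-\frac12)}\norm F_{2^\ell,2,q}.
\end{equation}
The range of $p$ is optimal on every $G$, even if $\norm F_{2^\ell,2}$ is used on the right. For $p>1$ and any $d_2$, there is a group on which $q$ cannot be lowered.
\end{theorem}

Theorem 1.1 of \cite{Ni} is \eqref{eq:main} for $p\le p_*=\min\{p_{d_1},p_{d_2}\}$ with the norm replaced by $\norm F_2^{1-\theta}\norm F_{2^\ell,2}^\theta$, where $\theta=p_*'/p'$. By \eqref{eq:norms}, Theorem \ref{thm:main} gives the smaller exponent $\theta=2/p'$, and it removes the condition $p\le p_{d_2}$.

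Next we determine when the $L^2$-norm of $F$ suffices. Let $2n$ be the maximal rank of the $J_\mu$, and let $b_1(\mu)\ge\dots\ge b_n(\mu)\ge0$ be the $n$ largest eigenvalues of $iJ_\mu$, counted with multiplicity. For $\kk\in\N^n$ put
\[
\lambda_\kk(\mu)=\sum_{j=1}^n(2k_j+1)\,b_j(\mu),\qquad[\kk]=\sum_{j=1}^n(2k_j+1).
\]

\begin{theorem}\label{thm:char}
The estimate \eqref{eq:R} holds for some $p\in(1,2)$ if and only if $\det J_\mu\equiv0$ or the following condition holds: for every open ball $B\subseteq\g_2^*$ there are $c,N>0$ such that
\begin{equation}\label{eq:D}
\sup_{\mu\in B}|\lambda_\kk(\mu)-\langle\mu,v\rangle|\ge c\,[\kk]^{-N}\quad\text{for all }\kk\in\N^n,\ v\in\g_2.\tag{D}
\end{equation}
\end{theorem}

Condition \eqref{eq:D} is Diophantine in nature. Remark \ref{rem:Liouville} exhibits sub-Laplacians $L_\alpha$ on one group for which it holds precisely when $\alpha$ is irrational and not a Liouville number. In three situations we obtain explicit ranges, with the same power of $2^\ell$ as in \eqref{eq:main}.

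\begin{theorem}\label{thm:explicit}
Assume one of the following.
\begin{enumerate}
\item[(i)] $\det J_\mu\equiv0$ (for example, $d_1$ is odd) and $1\le p\le6/5$.
\item[(ii)] $G$ is M\'etivier, $d_2\ge2$ and $1\le p\le\frac{2m_0+2}{2m_0+1}$, where $m_0=2^nn!$.
\item[(iii)] $\g_1$ is an orthogonal sum of subspaces, invariant under all $J_\mu$, such that $J_\mu^2=-|M_i\mu|^2\id$ on the $i$-th one for some invertible matrix $M_i$, and $1\le p\le p_{d_2}$.
\end{enumerate}
Then \eqref{eq:R} holds. Moreover, if $F,A,\chi$ are as in Theorem \ref{thm:main} and $0\notin\supp\chi$, then
\begin{equation}\label{eq:explicit}
\norm{F(L)\chi(2^\ell U)}_{p\to2}\le C_{A,p,\chi}\,2^{-\ell d_2(\frac1p-\frac12)}\norm F_2\quad\text{for all }\ell\in\Z.
\end{equation}
\end{theorem}

The exponent $6/5$ in (i) is optimal for the product of $\R$ with a Heisenberg group. We do not claim that the exponent in (ii) is optimal. However, no exponent depending only on $d_2$ can replace it, so the range asserted in \cite{CC13} is false.

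\begin{theorem}\label{thm:counter}
For every $d_2\ge2$ and every $p\in(1,2)$, there is a M\'etivier group with center of dimension $d_2$ and a sub-Laplacian on it for which \eqref{eq:R} fails.
\end{theorem}

Finally, Theorem \ref{thm:main} has the following consequence.

\begin{theorem}\label{thm:mult}
Let $G$ be a M\'etivier group with $d_2\ge1$, let $1\le p\le p_{d_1}$, and let $s>d(1/p-1/2)$. Then $\norm{F(L)}_{p\to p}\le C\norm F_{L^2_s}$ for all $F$ supported in $[1/2,2]$. In particular, the means $(1-tL)_+^\delta$, $t>0$, are uniformly bounded on $L^p(G)$ if $\delta>d(1/p-1/2)-1/2$.
\end{theorem}

The threshold for $s$ is sharp by \cite{MMN}. Since $d_1>d_2$ on M\'etivier groups and $p_{d_1}>2(d_1+2)/(d_1+5)$, the range of $p$ is strictly larger than those of \cite{NiH,NiM,MNSS}. On the three-dimensional Heisenberg group, for example, $8/7$ improves to $6/5$.

\subsection{Structure of the paper}
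Section \ref{sec:sketch} describes the ideas and their origins. Sections \ref{sec:prelim} and \ref{sec:cluster} contain the spectral theory and the cluster estimates. We prove Theorem \ref{thm:main} in Section \ref{sec:truncated}, Theorems \ref{thm:char}--\ref{thm:counter} in Section \ref{sec:restriction}, and Theorem \ref{thm:mult} in Section \ref{sec:mult}.

\subsection{Notation}
We have $0\in\N$, and $|E|$ is the measure of a set $E$. Throughout,
\[
\sigma=\frac2p-1=\frac2q,\qquad R=2^\ell,\qquad r_0=d_1-2n.
\]
Thus $p\le p_m$ means $\sigma\ge2/(m+1)$, and $r_0=0$ means $\det J_\mu\not\equiv0$. The constants in $\lesssim$ and $\sim$ may depend on $G$, $L$, $p$, $A$ and fixed cut-off functions.

\section{Sketch of the proof}\label{sec:sketch}

As in \cite{Mu90,LW11,CC13,Ni}, a Fourier transform in the center turns $L$ into a family of twisted Laplacians $L^\mu$. Our starting point is Niedorf's spectral cluster estimate for these operators. Once it has been applied, no curvature in $\mu$ is needed, and the Hausdorff--Young inequality can replace the Stein--Tomas theorem on $\g_2$. This yields the range $p\le p_{d_1}$.

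To weaken the norm of $F$, we show that the $L^2$-norm suffices for functions supported in a ball of radius $R$, and then interpolate. The local estimate comes from commuting with the generator of dilations. This is the positive commutator method of Putnam and Kato \cite{Ka68}, which M\u antoiu \cite{Ma16} used on graded groups.

For \eqref{eq:R} we keep the level surfaces $\{\lambda_\kk=1\}$ separate. They can be singular and their curvature can vanish, but they form a semialgebraic family. The stationary set method of \cite{BGZZ} therefore reduces their Fourier decay to sublevel set estimates. If $r_0>0$, we use instead the paraboloid formed by $|\mu|$ and the frequency in $\ker J_\mu$.

Theorem \ref{thm:mult} follows the scheme of \cite{NiH,NiM}. For small $R$ the estimate \eqref{eq:main} is much weaker than \eqref{eq:explicit}, as it must be by \cite{Mu90}. The loss is compensated because the kernel is then concentrated on a small box.

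\section{Sub-Laplacians on two-step stratified Lie groups}\label{sec:prelim}

\subsection{Joint functional calculus}
For the spectral theory in this section, see \cite[Section 3]{Ni}. We use exponential coordinates, with $(x,u)(x',u')=(x+x',u+u'+\frac12[x,x'])$. Let $\mathbf U=-i\nabla_u$ and $f^\mu(x)=\int f(x,u)e^{-i\langle\mu,u\rangle}du$. For bounded Borel functions $m$,
\begin{equation}\label{eq:Plancherel}
\norm{m(L,\mathbf U)f}_2^2=(2\pi)^{-d_2}\int_{\g_2^*}\norm{m(L^\mu,\mu)f^\mu}_2^2\,d\mu,
\end{equation}
where $L^\mu=-\sum_j(\partial_{x_j}+\frac i2\langle J_\mu x,X_j\rangle)^2$.

We will often use the following consequence of Minkowski's inequality. If $p\le2$ and a measure $\nu$ satisfies $\int|\hat\psi|^2d\nu\le C\norm\psi_p^2$ for all $\psi$, then for functions $f$ of an additional variable $x$,
\begin{equation}\label{eq:Mink}
\int\norm{\hat f(\cdot,\xi)}_{L^p_x}^2\,d\nu(\xi)\le C\norm f_p^2.
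\end{equation}

\subsection{Decomposition into twisted Laplacians}
The functions $b_j$ are continuous, semialgebraic and homogeneous of degree one. They are positive and real analytic on a non-empty Zariski-open set \cite[Lemma 4]{MM14}. For $\mu$ in this set, there are orthonormal coordinates $x=(y,z_1,\dots,z_n)\in\R^{r_0}\times(\R^2)^n$, depending only on $\mu/|\mu|$, in which $L^\mu$ is the sum of $-\Delta_y$ and of twisted Laplacians in $z_j$ with parameters $b_j(\mu)$.

The twisted part has eigenvalues $\lambda_\kk(\mu)$. The corresponding mutually orthogonal projections $\Pi_\kk^\mu$ act by twisted convolution with
\begin{equation}\label{eq:Laguerre}
\varphi_\kk^\mu(z)=\prod_{j=1}^n\frac{b_j(\mu)}{2\pi}\,\mathcal L_{k_j}\big(\tfrac12b_j(\mu)|z_j|^2\big),\qquad\mathcal L_k(t)=L_k(t)e^{-t/2},
\end{equation}
where $L_k$ is the Laguerre polynomial. Since $\mu\mapsto J_\mu$ is injective, we have $L^\mu\ge b_1(\mu)\sim|\mu|$. Hence
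\begin{equation}\label{eq:bounded}
F(L)=F(L)\one_{[0,C_A]}(U)\quad\text{if }\supp F\subseteq A.
\end{equation}
In particular, \eqref{eq:R} follows from \eqref{eq:explicit} by summing over $\ell$.

\subsection{Convolution kernels and coverings}
If $\Phi$ is a Schwartz function, so is the convolution kernel of $\Phi(L)$ \cite{Hu84}. If moreover the Fourier transform of $\xi\mapsto\Phi(\xi^2)$ is supported in $[-R,R]$, then the kernel is supported where $|x|+|u|^{1/2}\lesssim R$, by finite propagation speed \cite{Me86}.

\begin{lemma}\label{lem:cover}
Let $\B=\{|x|\le a,\ |u|\le a'\}$ with $a^2\le a'$. There is a partition of $G$ into Borel sets $E_j\subseteq g_j\B^2$ such that, for every $m$, the overlap of the sets $g_j\B^m$ is bounded in terms of $m$ and $G$ only.
\end{lemma}

\begin{proof}
We have $\B^{-1}=\B$ and $|\B^m|\le C_m|\B|$. Take a maximal disjoint family of translates $g_j\B$. Then the sets $g_j\B^2$ cover $G$. If $g\in g_j\B^m$, then $g_j\B\subseteq g\B^{m+1}$, which bounds the overlap.
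\end{proof}

\section{Spectral cluster estimates}\label{sec:cluster}

We use \cite[Theorem 4.1]{Ni} in the following rescaled form: if $1\le p\le p_{d_1}$, $h>0$, $\norm{J_\mu}\le h$ and $K\in\N$, then
\begin{equation}\label{eq:cluster}
\norm{\one_{[Kh,(K+1)h)}(L^\mu)}_{p\to2}^2\lesssim h\,\big((K+1)h\big)^{d_1\sigma/2-1}.
\end{equation}
We also use the theorem of Koch and Ricci \cite{KR07}. For $1\le p\le p_{2r}$, the $k$-th eigenprojection of the twisted Laplacian on $\R^{2r}$ with parameter $b$ satisfies
\begin{equation}\label{eq:KR}
\norm{\Pi_k}_{p\to2}^2\lesssim b^{r\sigma}(k+1)^{r\sigma-1}.
\end{equation}
Such bounds multiply under tensor products, by Minkowski's inequality. Thus
\begin{equation}\label{eq:tensor}
\norm{\Pi_\kk^\mu}_{p\to2}^2\lesssim\prod_{j=1}^nb_j(\mu)^\sigma(k_j+1)^{\sigma-1}\quad\text{for }1\le p\le6/5.
\end{equation}

\subsection{Joint clusters}

\begin{lemma}\label{lem:joint}
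Let $1\le p\le p_{d_1}$, $R\ge1$ and $\lambda_0\in A$. If
\[
|m(\lambda,\mu)|\le(1+R|\lambda-\lambda_0|)^{-d}(1+R|\mu|)^{-d},
\]
then $\norm{m(L,\mathbf U)}_{p\to2}^2\lesssim R^{-1-d_2\sigma}$.
\end{lemma}

\begin{proof}
Fix $\mu$. Put $w=1+R|\mu|$ and $h=C_0w/R$, with $C_0$ so large that $h\ge\max\{\norm{J_\mu},1/R\}$. The interval $W_K=[K/R,(K+1)/R)$ meets at most two intervals $[K'h,(K'+1)h)$, and for these $(K+1)/R\lesssim(K'+1)h\lesssim w(K+1)/R$. Both $(K+1)/R$ and its reciprocal are $O(1+|K-R\lambda_0|)$, and $|d_1\sigma/2-1|\le d_1$. So \eqref{eq:cluster} gives
\[
\norm{\one_{W_K}(L^\mu)}_{p\to2}^2\lesssim R^{-1}w^{1+d_1}(1+|K-R\lambda_0|)^{d_1}.
\]
Summing over $K$, we get $\norm{m(L^\mu,\mu)}_{p\to2}\lesssim R^{-1/2}a(\mu)$ with $a(\mu)=w^{(1+d_1)/2-d}$. Note that $\norm a_q\lesssim R^{-d_2/q}$ and $1/q+1/p'=1/2$. The inequalities of H\"older, Minkowski and Hausdorff--Young give
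\[
\Big(\int a(\mu)^2\norm{f^\mu}_p^2\,d\mu\Big)^{1/2}\le\norm a_q\norm{f^\mu(x)}_{L^p_x(L^{p'}_\mu)}\lesssim R^{-d_2/q}\norm f_p.
\]
Now apply \eqref{eq:Plancherel}.
\end{proof}

\subsection{A lower bound}
Fix a smooth function $g_0\ge0$ with integral one, supported in the unit ball of $\g_1$.

\begin{lemma}\label{lem:Knapp}
Let $I\subseteq(0,2]$ be an interval. If $\det J_\mu\ge\beta^2>0$ and $I$ contains an eigenvalue of $L^\mu$, then $\norm{\one_I(L^\mu)g_0}_2^2\gtrsim\beta$. If these hypotheses hold for all $\mu$ in a rectangular box $P$, then
\[
\norm{\one_I(L)}_{p\to2}^2\ge\norm{\one_I(L)\one_P(\mathbf U)}_{p\to2}^2\gtrsim\beta|P|^\sigma.
\]
\end{lemma}

\begin{proof}
Let $\lambda_\kk(\mu)\in I$ and $\varphi=\varphi_\kk^\mu$. Then $\varphi$ lies in the range of $\Pi_\kk^\mu$, and $\norm\varphi_2^2=\varphi(0)=(2\pi)^{-n}(\det J_\mu)^{1/2}$. From $|\mathcal L_k|\le1$ and $\mathcal L_k'=-\frac12\mathcal L_k-\sum_{i<k}\mathcal L_i$ we get $\mathcal L_k(t)\ge1-(k+\frac12)t$. Hence, for $|x|\le1$,
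\[
\varphi(x)\ge\varphi(0)\big(1-\tfrac14\lambda_\kk(\mu)|x|^2\big)\ge\tfrac12\varphi(0).
\]
It follows that $\norm{\Pi_\kk^\mu g_0}_2^2\ge|\langle g_0,\varphi\rangle|^2/\norm\varphi_2^2\ge\varphi(0)/4$.

For the second claim, test on $g_0(x)\psi(u)$, where $\hat\psi$ is a bump function adapted to $P$. Then $\norm\psi_2^2\sim|P|$ and $\norm\psi_p^2\sim|P|^{1-\sigma}$.
\end{proof}

\section{Truncated restriction type estimates}\label{sec:truncated}

Let $Q=d_1+2d_2$. The unitary dilations $D_tg(x,u)=e^{tQ/2}g(e^tx,e^{2t}u)$ have the generator
\[
\mathcal D=\sum_jx_jX_j+2\,u\cdot\nabla_u+Q/2.
\]
Here we used that $\sum_jx_jX_j=x\cdot\nabla_x$, because $[x,x]=0$.

\begin{lemma}\label{lem:dilation}
If $g\in C_c^\infty(G)$ and $F$ is a bounded Borel function supported in $(0,\infty)$, then
\[
\norm{F(L)g}_2^2\le\norm g_2\norm{\mathcal Dg}_2\int_0^\infty|F(\lambda)|^2\,\frac{d\lambda}\lambda.
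\]
\end{lemma}

\begin{proof}
Let $0\le H\in C_c((0,\infty))$ and $\Theta(\lambda)=\int_0^\lambda H(s)\,ds/s$. By homogeneity, $\langle\Theta(e^{2t}L)g,g\rangle=\langle\Theta(L)D_tg,D_tg\rangle$. Differentiating at $t=0$ gives
\[
\langle H(L)g,g\rangle=\Re\langle\Theta(L)g,\mathcal Dg\rangle\le\norm\Theta_\infty\norm g_2\norm{\mathcal Dg}_2.
\]
So the spectral measure of $g$ is at most $\norm g_2\norm{\mathcal Dg}_2\,d\lambda/\lambda$ on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
If $\ell<0$, then $\norm F_{1,2,q}\lesssim\norm F_q\le\norm F_{2^\ell,2,q}$. By \eqref{eq:bounded}, this case follows from the case $\ell=0$. So let $R=2^\ell\ge1$. By orthogonality, it suffices to treat $F$ supported in $I=A\cap[\frac{K-1}R,\frac KR)$ and to show
\begin{equation}\label{eq:one-interval}
\norm{F(L)\chi(RU)f}_2\lesssim R^{-d_2/q}R^{1/q-1/2}\norm F_q\norm f_p
\end{equation}
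for bounded, compactly supported $f$.

\smallskip
(1) \emph{Localization.} Fix $\lambda_0\in I$. Choose non-negative Schwartz functions $\phi$ on $\R$ and $\psi$ on $\g_2^*$ with compactly supported Fourier transforms, such that $\phi$ is even, $\phi(t)\ge1$ for $|t|\le(\min A)^{-1/2}$, and $\psi(\mu)\ge|\chi(|\mu|)|$. Put
\[
\Phi(\lambda)=\phi\big(R(\sqrt\lambda-\sqrt{\lambda_0})\big)+\phi\big(R(\sqrt\lambda+\sqrt{\lambda_0})\big),\qquad S=\Phi(L)\psi(R\mathbf U).
\]
As $\Phi\ge1$ on $I$, the left side of \eqref{eq:one-interval} is at most $\norm{F(L)Sf}_2$.

We have $1+R|\lambda-\lambda_0|\lesssim(1+R|\sqrt\lambda-\sqrt{\lambda_0}|)^2$. Hence Lemma \ref{lem:joint} applies to $S$, $L^{1/2}S$ and $RUS$, and gives
\begin{equation}\label{eq:S}
\norm S_{p\to2}+\norm{L^{1/2}S}_{p\to2}+R\norm{US}_{p\to2}\lesssim R^{-1/2-d_2/q}.
\end{equation}
Let $\B=\{|x|\le R,\ |u|\le R^2\}$. The kernel of $S$ is smooth and, by finite propagation speed, supported in $\B^m$ for some fixed $m$. With the partition of Lemma \ref{lem:cover}, write $f_j=f\one_{E_j}$ and $v_j=Sf_j/\norm{f_j}_p$ for the finitely many $j$ with $f_j\neq0$. Then $v_j$ is smooth and supported in $g_j\B^{m+2}$.

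\smallskip
(2) \emph{Two estimates.} By bounded overlap and \eqref{eq:S}, for all scalars $c_j$,
\begin{equation}\label{eq:end-a}
\Big\lVert F(L)\sum_jc_jv_j\Big\rVert_2\lesssim R^{-1/2-d_2/q}\norm F_\infty\norm c_{\ell^2}.
\end{equation}
Next let $v=v_j(g_j\,\cdot\,)$, which is supported where $|x|\lesssim R$ and $|u|\lesssim R^2$. Since $\sum_i\norm{X_iv}_2^2=\norm{L^{1/2}v}_2^2$, left invariance and \eqref{eq:S} give
\[
\norm{\mathcal Dv}_2\lesssim R\norm{L^{1/2}v}_2+R^2\norm{Uv}_2+\norm v_2\lesssim R^{1/2-d_2/q}.
\]
Thus $\norm v_2\norm{\mathcal Dv}_2\lesssim R^{-2d_2/q}$, and Lemma \ref{lem:dilation} yields
\begin{equation}\label{eq:end-b}
\Big\lVert F(L)\sum_jc_jv_j\Big\rVert_2\lesssim R^{-d_2/q}\norm F_2\norm c_{\ell^1}.
\end{equation}

\smallskip
(3) \emph{Interpolation.} Apply the bilinear Riesz--Thorin theorem to the map $(F,c)\mapsto F(L)\sum c_jv_j$, giving \eqref{eq:end-a} the weight $2/p'=1-2/q$. The map is then bounded from $L^q(I)\times\ell^p$ to $L^2(G)$, with norm $O(R^{-d_2/q}R^{1/q-1/2})$. The choice $c_j=\norm{f_j}_p$ gives \eqref{eq:one-interval}.
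\end{proof}

\begin{proof}[Proof of the optimality statements]
Let $A=[1/2,2]$, and let $\chi$ be non-zero on a set of positive measure. Suppose that \eqref{eq:main} holds for some $p$ with $\norm F_{R,2}$ on the right. Test it on $g(x)\psi(u/R)$, with $F$ continuous and $g\in C_c^\infty$. By \eqref{eq:Plancherel},
\[
\int|\chi(|\mu|)\hat\psi(\mu)|^2\,\norm{F(L^{\mu/R})g}_2^2\,d\mu\lesssim\norm F_{R,2}^2\norm g_p^2\norm\psi_p^2.
\]
As $R\to\infty$, the operators $L^{\mu/R}$ converge to $-\Delta$ on the common core $C_c^\infty$, hence in the strong resolvent sense. Also $\norm F_{R,2}\to\norm F_2$. Therefore $\norm{F(-\Delta)}_{p\to2}\lesssim\norm F_2$ on $\R^{d_1}$, which forces $p\le p_{d_1}$.

Now let $G$ be the product of $d_2$ three-dimensional Heisenberg groups, let $\chi=\one_{[0,1]}$, and fix $R$. For large $k$, the eigenvalue $(2k+1)\sum_j|\mu_j|$ equals one on a flat piece of hypersurface inside $\{|\mu|<1/R\}$. Lemma \ref{lem:Knapp}, applied to boxes of thickness $\sim\delta$ around part of this piece, gives
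\[
\norm{\one_{[1-\delta,1+\delta]}(L)\chi(RU)}_{p\to2}\gtrsim_R\delta^{1/q}.
\]
But $\norm{\one_{[1-\delta,1+\delta]}}_{R,2,\tilde q}\sim_R\delta^{1/\tilde q}$ as $\delta\to0$, so $\tilde q<q$ is impossible.
\end{proof}

\section{Restriction estimates}\label{sec:restriction}

\subsection{Degenerate groups}

\begin{proof}[Proof of Theorem \ref{thm:explicit}\,{\rm(i)}]
Here $r_0\ge1$ and $\sigma\ge2/3$.

\smallskip
(1) \emph{Reduction to one central direction.} Take $\eta\in C_c^\infty((0,\infty))$ equal to one on $\supp\chi$. For $\omega\in S^{d_2-1}$, define $f_\omega$ on $\g_1\times\R$ by requiring that its Fourier transform in the last variable be $\eta(R\rho)f^{\rho\omega}(x)$. It is a Radon transform of $f$ convolved with an $L^1$-normalized kernel, so $\norm{f_\omega}_1\lesssim\norm f_1$. By Plancherel's theorem, $\int\norm{f_\omega}_2^2\,d\omega\lesssim R^{d_2-1}\norm f_2^2$. Interpolation gives a bound in $L^{p'}_\omega(L^p)$, and hence
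\[
\int_{S^{d_2-1}}\norm{f_\omega}_p^2\,d\omega\lesssim R^{(d_2-1)(1-\sigma)}\norm f_p^2.
\]
In polar coordinates, \eqref{eq:Plancherel} contains the factor $\rho^{d_2-1}\sim R^{1-d_2}$. So it suffices to show, uniformly for almost all $\omega$, that
\begin{equation}\label{eq:direction}
\int_0^\infty|\chi(R\rho)|^2\norm{F(L^{\rho\omega})f^{\rho\omega}}_2^2\,d\rho\lesssim R^{-\sigma}\norm F_2^2\norm{f_\omega}_p^2.
\end{equation}

\smallskip
(2) \emph{Restriction to the paraboloid.} Fix $\omega$ with $b_n(\omega)>0$ and use the coordinates $(y,z)$ adapted to $\omega$. Write $g=f_\omega$, $\lambda_\kk=\lambda_\kk(\omega)$ and
\[
w_\kk=\prod_j(b_j(\omega)/R)^\sigma(k_j+1)^{\sigma-1}.
\]
Let $\hat g(\tau,z,\rho)$ be the Fourier transform in $y$ and the last variable. We apply \eqref{eq:tensor} and substitute $s=|\tau|^2+\rho\lambda_\kk$. The left side of \eqref{eq:direction} is then bounded by a constant times
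\begin{equation}\label{eq:sumE}
\int_A|F(s)|^2\sum_E\ \sum_{RE/2<\lambda_\kk\le RE}\frac{w_\kk}{\lambda_\kk}\int_{\Omega_E}\Big\lVert\hat g\Big(\tau,\cdot\,,\frac{s-|\tau|^2}{\lambda_\kk}\Big)\Big\rVert_p^2\,d\tau\,ds.
\end{equation}
Here $E\lesssim1$ is dyadic, and $\Omega_E=\{\tau:cE\le s-|\tau|^2\le CE\}$ has measure $O(E)$.

Restriction to the part of the paraboloid over $\Omega_E$ has squared norm $O(E)$ on $L^1(\R^{r_0+1})$. By the Stein--Tomas theorem it has squared norm $O(1)$ at $p_{r_0+1}\ge6/5$. Interpolating, rescaling the last variable and using \eqref{eq:Mink}, we bound the $\tau$-integral by
\[
C\lambda_\kk^{1-\sigma}E^\vartheta\norm g_p^2,\qquad\text{where }\sigma=\vartheta+(1-\vartheta)\frac2{r_0+2},\quad\vartheta\ge0.
\]
Summing over $k_j$ with $(2k_j+1)b_j(\omega)\le RE$, separately for each $j$, gives $\sum_{\lambda_\kk\le RE}w_\kk\lesssim E^{n\sigma}$. So the $E$-th term in \eqref{eq:sumE} is
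\[
\lesssim R^{-\sigma}E^{(n-1)\sigma+\vartheta}\norm g_p^2.
\]
This is summable unless $n=r_0=1$ and $p=6/5$. In that case $\Omega_E\subseteq\{\sqrt s\pm\tau\sim E\}$, so in the $E$-th term we may replace $g$ by smooth frequency projections $g_E^\pm$ onto these two intervals. The Littlewood--Paley inequality in $y$, after a modulation, gives $\sum_E\norm{g_E^\pm}_p^2\lesssim\norm g_p^2$. Thus \eqref{eq:direction} holds in all cases.
\end{proof}

\begin{remark}
On the product of $\R$ with the Heisenberg group of dimension $2n+1$, test \eqref{eq:R} on $g_0(z)\psi(y,u)$, with $\hat\psi$ adapted to $|\tau|\le\delta^{1/2}$, $|n\mu-1|\le\delta$. Lemma \ref{lem:Knapp} gives $\delta^{3\sigma/2}\lesssim\delta$, that is, $p\le6/5$.
\end{remark}

\subsection{Level surfaces of the eigenvalues}
From now on $r_0=0$. We need two known results.

The first is \cite[Theorem 1.1]{BGZZ}. If $\Theta$ is a bounded semialgebraic function on a cube $Y\subseteq\R^m$, then
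\begin{equation}\label{eq:BGZZ}
\Big|\int_Ye^{-i\Theta}\Big|\le C\sup_{c\in\R}|\{\xi\in Y:|\Theta(\xi)-c|\le\pi\}|,
\end{equation}
where $C$ depends only on $m$ and the complexity of $\Theta$. The same holds for a bounded semialgebraic set $Y$ of bounded complexity. To see this, extend $\Theta$ by $N\xi_1$ to a cube containing $Y$, and let $N\to\infty$.

The second is \cite[Theorem 1.1]{BS11}. Let $\nu$ be a probability measure on $\R^m$, $m\ge2$, with $\nu(B)\le C_1r^{m-1}$ for balls $B$ of radius $r$, and with $|\hat\nu(u)|\le C_1|u|^{-\kappa}$, where $0<\kappa\le1/2$ and $C_1\geq1$. Then $\int|\hat\psi|^2d\nu\le CC_1\norm\psi_p^2$ for $1\le p\le\frac{2+2\kappa}{2+\kappa}$, with $C$ depending only on $m$ and $\kappa$.

Let $\mathcal A=\{\mu\in\g_2^*:1<|\mu|<2\}$.

\begin{lemma}\label{lem:scalar}
Let $d_2\ge2$, $0<\kappa\le1/2$ and $\Lambda\ge1$. Suppose that $\lambda=\sum_jt_jb_j$ satisfies $\Lambda^{-1}|\mu|\le\lambda(\mu)\le\Lambda|\mu|$ and
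\begin{equation}\label{eq:sublevel}
|\{\mu\in\mathcal A:|\langle\mu,v\rangle-c\lambda(\mu)|\le\eps\}|\le\Lambda\eps^\kappa\quad\text{for all }|v|=1,\ c\in\R,\ \eps>0.
\end{equation}
Then, for $1\le p\le\frac{2+2\kappa}{2+\kappa}$ and $F$ supported in $A$,
\begin{equation}\label{eq:scalar}
\int|F(\lambda(\mu))|^2|\hat\psi(\mu)|^2\,d\mu\le C\Lambda^C\norm F_2^2\norm\psi_p^2,
\end{equation}
with $C$ independent of $t$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $\nu$ be the image of the measure $\lambda(\omega)^{-d_2}d\omega$ on $S^{d_2-1}$ under the map $\omega\mapsto\omega/\lambda(\omega)$. The left side of \eqref{eq:scalar} equals
\[
\int|F(s)|^2s^{d_2-1}\int|\hat\psi(s\mu)|^2\,d\nu(\mu)\,ds.
\]
The mass of $\nu$ and its reciprocal are $O(\Lambda^{d_2})$. Radial projection is $2\Lambda$-Lipschitz on $\{\lambda=1\}$, so $\nu(B)\lesssim\Lambda^{2d_2-1}r^{d_2-1}$ for balls of radius $r$. Moreover,
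\[
\hat\nu(u)=d_2\int_{\{0<\lambda\le1\}}e^{-i\langle\mu,u\rangle/\lambda(\mu)}\,d\mu.
\]
The phase and the domain have complexity bounded independently of $u$ and $t$. By \eqref{eq:BGZZ}, homogeneity and \eqref{eq:sublevel},
\[
|\hat\nu(u)|\lesssim\Lambda^{d_2}\sup_c|\{\omega\in S^{d_2-1}:|\langle\omega,u\rangle-c\lambda(\omega)|\le\pi\Lambda\}|\lesssim\Lambda^{d_2+2}|u|^{-\kappa}.
\]
Now apply the theorem of Bak and Seeger to the normalization of $\nu$.
\end{proof}

\subsection{M\'etivier groups}

\begin{lemma}\label{lem:Metivier}
Let $G$ be M\'etivier with $d_2\ge2$. Then the hypotheses of Lemma \ref{lem:scalar} hold with $\kappa=1/m_0$ and a fixed $\Lambda$ for all convex combinations $\lambda=\sum_jt_jb_j$.
\end{lemma}

\begin{proof}
All $b_j$ are comparable to $|\mu|$. So we may assume that $\eps<1$ and that $c$ lies in a fixed compact interval. For signs $e\in\{\pm1\}^n$, let
\[
Q_e(\mu,\zeta)=\prod_{\pi\in S_n}\Big(\zeta+\langle\mu,v\rangle-c\sum_je_jt_jb_{\pi(j)}(\mu)\Big).
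\]
This is symmetric in the $b_j$. The power sums $\sum_jb_j^m=\frac12\operatorname{tr}(-J_\mu^2)^{m/2}$ are real analytic on $\g_2^*\setminus\{0\}$. Hence $Q_e$ is a polynomial in $\zeta,v,c,t$ whose coefficients are analytic in $\mu\neq0$.

Put $Q_+(\mu)=Q_{(1,\dots,1)}(\mu,0)$. This function does not vanish identically: at a point $\mu=\pm v$ with $c\langle\mu,v\rangle\le0$, all its factors have modulus at least one.

The product $P=\prod_eQ_e$ is symmetric in the $b_j^2$, so it is a polynomial of degree $m_0$ in $(\mu,\zeta)$. As $\g_2^*\setminus\{0\}$ is connected, the analytic functions on it form an integral domain. The lowest non-zero coefficient of $P$ with respect to $\zeta$ is therefore $Q_+$ times an analytic function. That coefficient is a non-zero polynomial of degree at most $m_0$. Thus $Q_+$ vanishes to order at most $m_0$ at every point.

Consequently, near each point $(\mu,v,c,t)$ with $\mu\in\overline{\mathcal A}$, some directional derivative of $Q_+$ of order at most $m_0$ is bounded away from zero. The one-dimensional sublevel set estimate and compactness give $|\{\mu\in\mathcal A:|Q_+|\le\eps\}|\lesssim\eps^{1/m_0}$, uniformly in $(v,c,t)$. Since $|Q_+(\mu)|\lesssim|\langle\mu,v\rangle-c\lambda(\mu)|$ on $\mathcal A$, we obtain \eqref{eq:sublevel}.
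\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}\,{\rm(ii)} and {\rm(iii)}]
In both cases $L^\mu$ is a sum of twisted Laplacians on spaces $\R^{2r_i}$, with parameters $b_i(\mu)\sim|\mu|$ and $\sum r_i=n$.

In case (ii) we take $r_i=1$. Then $p\le p_{2r_i}$, and \eqref{eq:scalar} holds uniformly for convex combinations of the $b_i$ by Lemmas \ref{lem:scalar} and \ref{lem:Metivier}.

In case (iii) we use the given blocks and relabel so that $b_i(\mu)=|M_i\mu|$. For $x\ne0$ in the $i$-th block, $\mu\mapsto J_\mu x$ is injective, so $2r_i\ge d_2$ and again $p\le p_{2r_i}$. The convex combinations of the $b_i$ form a compact family of smooth norms whose Hessians are positive definite on $\mu^\perp$. So \eqref{eq:scalar} holds uniformly, by the Stein--Tomas theorem for surfaces of positive curvature.

For this proof let $[\kk]=\sum(2k_i+r_i)$ and $\lambda_\kk=\sum(2k_i+r_i)b_i$. If $F(\lambda_\kk(\mu))\chi(R|\mu|)\ne0$, then $b_i(\mu)\sim[\kk]^{-1}$ and $[\kk]\sim R$. Rescaling \eqref{eq:scalar} and using \eqref{eq:Mink}, we get
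\[
\int|F(\lambda_\kk(\mu))|^2\norm{f^\mu}_p^2\,d\mu\lesssim[\kk]^{-d_2\sigma}\norm F_2^2\norm f_p^2.
\]
By \eqref{eq:Plancherel} and \eqref{eq:KR},
\[
\norm{F(L)\chi(RU)}_{p\to2}^2\lesssim R^{-(n+d_2)\sigma}\norm F_2^2\sum_{[\kk]\sim R}\prod_i(k_i+1)^{r_i\sigma-1}\lesssim R^{-d_2\sigma}\norm F_2^2.\qedhere
\]
\end{proof}

\subsection{The characterization}
By Theorem \ref{thm:explicit}\,(i), it remains to prove Theorem \ref{thm:char} for $r_0=0$.

\begin{proof}[Necessity of \eqref{eq:D}]
Assume \eqref{eq:R} with $0<\sigma<1$. Shrinking $B$, we may suppose that $\det J_\mu\gtrsim1$ on $B$. Constants may now depend on $B$. Let $\mu_0$ be the center of $B$ and $\Lambda=\lambda_\kk(\mu_0)\sim[\kk]$.

Suppose that $|\lambda_\kk-\langle\cdot,v\rangle|\le\eps$ on $B$, where $\eps>0$ is smaller than a suitable constant. Then $0<|v|\lesssim\Lambda$. Put $\delta=\eps/\Lambda$. There is a box $P_0\subseteq B$ centered at $\mu_0$, with thickness $\sim\delta$ in the direction of $v$ and other sides $\sim1$, on which $|\lambda_\kk-\Lambda|\le3\eps$.

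On $P=\Lambda^{-1}P_0$ we have $|\lambda_\kk-1|\le3\delta$ and $(\det J_\mu)^{1/2}\gtrsim\Lambda^{-n}$. Lemma \ref{lem:Knapp} and \eqref{eq:R} give
\[
\Lambda^{-n}(\delta\Lambda^{-d_2})^\sigma\lesssim\delta.
\]
Hence $\eps\gtrsim\Lambda^{-(n+d_2)/(1-\sigma)}$, which proves \eqref{eq:D}.
\end{proof}

\begin{proof}[Sufficiency of \eqref{eq:D}]
Condition \eqref{eq:D} forces $d_2\ge2$, since for $d_2=1$ each $\lambda_\kk$ is linear on half-lines. For the facts on semialgebraic sets used below, see \cite[Chapter 2]{BCR}.

\smallskip
(1) \emph{Sublevel sets.} Up to a null set, $\mathcal A$ is a finite union of connected open semialgebraic sets $\Omega$ on which all $b_j$ are analytic. Fix such an $\Omega$ and a ball $B\subseteq\Omega$. Let $V$ be the finite-dimensional space of functions on $\Omega$ spanned by the $b_j$ and the linear forms. By analyticity, $\norm\phi_V=\sup_B|\phi|$ is a norm on $V$.

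Let $\varrho(\eps)$ be the supremum of the radii of open balls contained in a set $\{\mu\in\Omega:|\phi|\le\eps\}$ with $\norm\phi_V=1$. By the Tarski--Seidenberg theorem, $\varrho$ is semialgebraic. It tends to zero as $\eps\to0$, since otherwise compactness would produce a unit vector $\phi$ vanishing on a ball. Hence $\varrho(\eps)\lesssim\eps^\kappa$ for some $\kappa\in(0,1/2]$, which we take to be the same for all $\Omega$.

Each of these sublevel sets lies within distance $\varrho(\eps)$ of its boundary, and the boundary is contained in an algebraic hypersurface of bounded degree. The $r$-neighborhood of such a hypersurface meets $\mathcal A$ in measure $O(r)$ \cite{Wo93}. Therefore
\[
|\{\mu\in\Omega:|\phi(\mu)|\le\eps\}|\lesssim(\eps/\norm\phi_V)^\kappa\quad\text{for }0\ne\phi\in V.
\]
Take $\phi=\langle\cdot,v\rangle-c\lambda_\kk$ with $|v|=1$. If $|c|[\kk]$ is small, then $\norm\phi_V\gtrsim1$. Otherwise \eqref{eq:D} gives $\norm\phi_V\gtrsim|c|[\kk]^{-N}\gtrsim[\kk]^{-N-1}$. Also $|\mu|\lesssim\lambda_\kk(\mu)\lesssim[\kk]|\mu|$. So Lemma \ref{lem:scalar} applies to $\lambda_\kk$ with $\Lambda\lesssim[\kk]^C$.

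\smallskip
(2) \emph{An estimate with polynomial loss.} Let $E_i=\{\mu:2^{-i-1}<b_n(\mu)\le2^{-i}\}$ and $T_i=F(L)\one_{E_i}(\mathbf U)$. Then $F(L)=\sum_{i\ge-i_0}T_i$ for a fixed $i_0$. If $\mu\in E_i$ and $\lambda_\kk(\mu)\in A$, then $[\kk]\lesssim2^i$ and all $b_j(\mu)\lesssim1$. Put $p_0=\frac{2+2\kappa}{2+\kappa}\in(1,6/5]$. By \eqref{eq:tensor}, \eqref{eq:scalar} and \eqref{eq:Mink},
\begin{equation}\label{eq:loss}
\norm{T_i}_{p_0\to2}\lesssim2^{Ci}\norm F_2.
\end{equation}

\smallskip
(3) \emph{A gain at $p=1$.} On the unit sphere, $b_n\gtrsim(\det J_\omega)^{1/2}$, and $\det J_\mu$ is a non-zero homogeneous polynomial. So $b_n^{-\gamma}$ is integrable on the sphere for some $\gamma\in(0,1)$. By \eqref{eq:tensor} and polar coordinates,
\begin{align*}
\norm{T_i}_{1\to2}^2&\lesssim2^{-i\gamma}\sum_\kk\int|F(\lambda_\kk(\mu))|^2\,b_n(\mu)^{-\gamma}\prod_jb_j(\mu)\,d\mu\\
&\lesssim2^{-i\gamma}\norm F_2^2\int_{S^{d_2-1}}b_n(\omega)^{-\gamma}\sum_\kk\lambda_\kk(\omega)^{\gamma-n-d_2}\prod_jb_j(\omega)\,d\omega.
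\end{align*}
The last sum over $\kk$ is bounded, because $\lambda_\kk(\omega)\gtrsim1$ and at most $\prod_j(X/b_j(\omega))$ indices $\kk$ satisfy $\lambda_\kk(\omega)\le X$. Thus $\norm{T_i}_{1\to2}\lesssim2^{-i\gamma/2}\norm F_2$.

Interpolating with \eqref{eq:loss}, we find that $\sum_i\norm{T_i}_{p\to2}\lesssim\norm F_2$ for $p>1$ close to $1$.
\end{proof}

\subsection{Examples}
Any injective linear map $\mu\mapsto J_\mu$ into the skew-symmetric matrices defines a two-step group together with a sub-Laplacian.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take a Heisenberg type family $J^0_\mu$, $\mu\in\R^{d_2}$, so that $(J_\mu^0)^2=-|\mu|^2\id$. For matrices $M_1,\dots,M_m$ of norm less than one, put
\[
J_\mu=\bigoplus_{i=1}^m\big(J^0_\mu\otimes\id+\id\otimes J^0_{M_i\mu}\big).
\]
The $i$-th block contributes the values $|\mu|\pm|M_i\mu|$ to the list of the $b_j$, each with a fixed multiplicity $r$. So the group is M\'etivier. Take one $k_j$ in each block equal to $1$ and all others equal to $0$. We see that for any signs $e_i$, the operator $L^\mu$ has the eigenvalue
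\[
\lambda(\mu)=2\alpha|\mu|+2\sum_{i=1}^me_i|M_i\mu|,\qquad\alpha=m(r+1).
\]

Let $\gamma_i=i\Gamma$ and $w_i=\prod_{j\ne i}\frac{1-\gamma_j}{\gamma_i-\gamma_j}$. By Lagrange interpolation, $\sum_iw_i\gamma_i^l=1$ for $0\le l<m$. The $w_i$ stay bounded as $\Gamma\to\infty$. Writing $\mu=(\mu_1,\mu')$, we choose
\[
M_i\mu=\alpha|w_i|\gamma_i^{-1}(\mu_1,\gamma_i^{1/2}\mu'),\qquad e_i=-\operatorname{sgn}w_i.
\]
Then $\norm{M_i}<1$ for large $\Gamma$, and Taylor expansion gives
\[
\lambda(1,y)=2\alpha\Big(\sqrt{1+|y|^2}-\sum_iw_i\gamma_i^{-1}\sqrt{1+\gamma_i|y|^2}\Big)=c+O(|y|^{2m+2})
\]
with $c>0$. Thus $\lambda=1+O(\delta)$ on a box centered at $(1/c,0)$ with one side $\delta$ and $d_2-1$ sides $\delta^{1/(2m+2)}$. By Lemma \ref{lem:Knapp}, the estimate \eqref{eq:R} requires
\[
\sigma\ge\frac{2m+2}{2m+1+d_2},
\]
and the right side tends to $1$ as $m\to\infty$.
\end{proof}

\begin{remark}
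The Stein--Tomas range already fails in dimension six. Let $\g_1$ be the quaternions, $d_2=2$, and
\[
J_\mu x=(\mu_1\mathbf i+\mu_2\mathbf j)x+x(\tfrac18\mu_1\mathbf i+\tfrac12\mu_2\mathbf j).
\]
This group is M\'etivier. At $\mu=(1,y)$, the eigenvalue $b_1+3b_2$ equals $4\sqrt{1+y^2}-\frac14\sqrt{1+16y^2}=\frac{15}4+O(y^4)$. So \eqref{eq:R} requires $p\le10/9<p_2$.
\end{remark}

\begin{remark}\label{rem:Liouville}
Let $\g_1$ consist of pairs of quaternions, and identify $\mu\in\R^2$ with $\mu_1\mathbf i+\mu_2\mathbf j$. For $\alpha>0$ put $J_\mu(x,x')=(\mu x+2\mu_1x\mathbf i,\ \alpha\mu x')$. Rescaling $x'$ shows that these data define sub-Laplacians $L_\alpha$ on one and the same group. Up to order, the $b_j$ are
\[
|\mu|+2|\mu_1|,\qquad\big||\mu|-2|\mu_1|\big|,\qquad\alpha|\mu|,\qquad\alpha|\mu|.
\]
Where $0<2|\mu_1|<|\mu|$, each $\lambda_\kk$ is locally a linear function plus $c|\mu|$ with $c\ge2$. Where $2|\mu_1|>|\mu|$, the same holds with $c=2(k_1-k_2)+2\alpha(k_3+k_4+1)$. By Theorem \ref{thm:char}, $L_\alpha$ satisfies \eqref{eq:R} for some $p>1$ if and only if $\alpha$ is irrational and not a Liouville number.
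\end{remark}

\section{Spectral multipliers on M\'etivier groups}\label{sec:mult}

Throughout this section, $G$ is M\'etivier.

\begin{lemma}\label{lem:kernel}
Let $\chi\in C_c^\infty((0,\infty))$, $T\ge1$, $1\lesssim R\le T$, and $z=1+it$ with $|t|\le2T$. For every $N$, the convolution kernel of $e^{-zL}\chi(RU)$ is $O_N(w^{-N})$, where
\[
w(x,u)=1+\frac{|x|}R+\frac{|u|}{TR}.
\]
\end{lemma}

\begin{proof}
Let $B(\mu)=(-J_\mu^2)^{1/2}$. By Mehler's formula \cite[(4.2)]{Ni}, the kernel is a constant multiple of $\int\chi(R|\mu|)h(\mu,x)e^{i\langle\mu,u\rangle}d\mu$, where
\[
h(\mu,x)=\prod_j\frac{b_j(\mu)}{\sinh(zb_j(\mu))}\,\exp\Big(-\frac14\big\langle B(\mu)\coth(zB(\mu))x,x\big\rangle\Big).
\]
Fix $\mu$ with $|\mu|\sim1/R$. We claim that, for a small fixed $\delta>0$, the function $h(\cdot,x)$ extends holomorphically to $|\zeta-\mu|<\delta/(TR)$ and is $O(e^{-c|x|^2/R^2})$ there. The lemma then follows from Cauchy's estimates and integration by parts.

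The function $B$ extends by holomorphic functional calculus. Write $B_0=B(\mu)$, $B=B(\zeta)$, $W_0=e^{-2zB_0}$ and $W=e^{-2zB}$. The eigenvalues of $B_0$ are $\sim1/R$, so $\norm{W_0}\le1-c/R$. Further,
\[
\norm{B-B_0}\lesssim\frac\delta{TR}\le\frac\delta{R^2},\qquad\norm{W-W_0}\lesssim\frac\delta R,
\]
the second bound by Duhamel's formula. For small $\delta$ we get $\norm W\le1-c/(2R)$ and $\norm{(1-W)^{-1}}\lesssim R$.

It follows that $B\sinh(zB)^{-1}=2Be^{-zB}(1-W)^{-1}$ is invertible and has norm $O(1)$. The product in $h$ is a continuous square root of its determinant, so it extends holomorphically and stays bounded.

Next write $x=(1-W)y$ with $y\in\C^{d_1}$. With the Hermitian inner product,
\begin{align*}
\Re\langle B\coth(zB)x,x\rangle&=\Re\langle B(1+W)y,(1-W)y\rangle\\
&\ge\langle B_0y,y\rangle-\langle B_0Wy,Wy\rangle-C\delta R^{-2}|y|^2\\
&\ge\langle B_0y,y\rangle-\langle B_0W_0y,W_0y\rangle-C'\delta R^{-2}|y|^2.
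\end{align*}
The cross terms dropped out because $B_0$ is self-adjoint. As $W_0$ commutes with $B_0$, the first two terms together are $\gtrsim R^{-2}|y|^2$. Since $|x|\le2|y|$, the claim follows for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Decompose $e^\lambda F(\lambda)=\sum_TH_T(\lambda)$ over $T=1,2,4,\dots$, with $\supp\widehat{H_T}\subseteq[-2T,2T]$ and $\norm{H_T}_2\lesssim T^{-s}\norm F_{L^2_s}$. Take $\eta\in C_c^\infty((1/4,4))$ equal to one on $[1/2,2]$, and put $F_T=\eta e^{-\lambda}H_T$. Then $F=\sum_TF_T$. It suffices to prove, for every $\eps>0$, that
\begin{equation}\label{eq:goal}
\norm{F_T(L)}_{p\to p}\lesssim_\eps T^{d/q+C\eps}\norm{H_T}_2.
\end{equation}
Normalize $\norm{H_T}_2=1$. Let $\chi_0\in C_c^\infty(\R)$ equal one near the origin, and put $\chi(r)=\chi_0(r/2)-\chi_0(r)$. By \eqref{eq:bounded}, $F_T(L)$ is the sum of $O(1+\log T)$ operators $S$, namely
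\[
F_T(L)\chi(RU)\quad\text{for dyadic }1\lesssim R\le T,\qquad\text{and}\qquad F_T(L)\chi_0(TU).
\]
For the last operator set $R=T$. Let $\mathcal K$ be the kernel of $S$, and let
\[
\B=\{|x|\le T^\eps R,\ |u|\le T^{1+2\eps}R\}.
\]

\smallskip
(1) \emph{The kernel outside $\B$.} We claim that $\int_{G\setminus\B}|\mathcal K|\lesssim_\eps1$.

For the operators of the first kind, write
\[
S=\frac1{2\pi}\,\eta(L)\int\widehat{H_T}(t)\,e^{-(1-it)L}\chi(RU)\,dt.
\]
The weight $w$ of Lemma \ref{lem:kernel} satisfies $w(gg')\lesssim w(g)w(g')$, because $R\le T$. The kernel of $\eta(L)$ is a Schwartz function. Hence $|\mathcal K|\lesssim_NT^{1/2}w^{-N}$. Since $w\ge T^\eps$ outside $\B$, the claim follows for large $N$.

For the last operator, put $|g|=|x|+|u|^{1/2}$. By \cite[Lemma 1.2]{MaMe}, the kernel of $\Phi(L)$ has norm $\lesssim\norm\Phi_{L^2_\beta}$ in $L^1((1+|g|)^Ndg)$ whenever $\supp\Phi\subseteq[1/4,4]$ and $\beta>N+Q/2$. We take $\Phi=F_T$ and $\beta=N+d$. The operator $\chi_0(TU)$ is convolution in $u$ with an $L^1$-normalized Schwartz function at scale $T$. We obtain $\int|\mathcal K|(1+|g|/T)^Ndg\lesssim_NT^d$, and the claim follows again.

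\smallskip
(2) \emph{The main part.} Apply Lemma \ref{lem:cover} to $\B$ and let $f_j=f\one_{E_j}$. Then
\[
|Sf|\le\sum_j\one_{g_j\B^3}|Sf_j|+|f|*\big(|\mathcal K|\one_{G\setminus\B}\big).
\]
Bounded overlap and H\"older's inequality give $\norm S_{p\to p}\lesssim|\B|^{1/q}\norm S_{p\to2}+1$.

On an interval $I$ of length $1/R$ we have $\sup_I|H_T|^2\le R\int_I|H_T|^2+2\int_I|H_TH_T'|$. Hence $\norm{F_T}_{R,2}^2\lesssim T/R$. By Theorem \ref{thm:main} and \eqref{eq:norms},
\begin{align*}
|\B|^{1/q}\norm S_{p\to2}&\lesssim T^{C\eps}\big(R^{d_1}(TR)^{d_2}\big)^{1/q}R^{-d_2/q}(T/R)^{1/2}\\
&=T^{d/q+C\eps}(R/T)^{d_1/q-1/2}.
\end{align*}
Since $d_1/q\ge d_1/(d_1+1)>1/2$, this proves \eqref{eq:goal}.

Finally, on $[0,\infty)$ the function $(1-\lambda)_+^\delta$ is the sum of a function in $C_c^\infty(\R)$ and a function supported in $[1/2,1]$ that lies in $L^2_s$ for all $s<\delta+1/2$. Together with dilation invariance, this gives the statement on Bochner--Riesz means.
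\end{proof}

\begin{thebibliography}{MNSS}

\bibitem[BS11]{BS11} J.-G. Bak and A. Seeger, \emph{Extensions of the Stein--Tomas theorem}, Math. Res. Lett. \textbf{18} (2011), 767--781.

\bibitem[BGZZ]{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, \emph{A stationary set method for estimating oscillatory integrals}, arXiv:2103.08844.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[CC13]{CC13} V. Casarino and P. Ciatti, \emph{A restriction theorem for M\'etivier groups}, Adv. Math. \textbf{245} (2013), 52--77.

\bibitem[CC17]{CC17} V. Casarino and P. Ciatti, \emph{Restriction estimates for the free two step nilpotent group on three generators}, arXiv:1704.07876.

\bibitem[CS01]{CS01} M. Cowling and A. Sikora, \emph{A spectral multiplier theorem for a sublaplacian on $\mathrm{SU}(2)$}, Math. Z. \textbf{238} (2001), 1--36.

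\bibitem[Fe73]{Fe73} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem[Hu84]{Hu84} A. Hulanicki, \emph{A functional calculus for Rockland operators on nilpotent Lie groups}, Studia Math. \textbf{78} (1984), 253--266.

\bibitem[Ka68]{Ka68} T. Kato, \emph{Smooth operators and commutators}, Studia Math. \textbf{31} (1968), 535--546.

\bibitem[KR07]{KR07} H. Koch and F. Ricci, \emph{Spectral projections for the twisted Laplacian}, Studia Math. \textbf{180} (2007), 103--110.

\bibitem[LW11]{LW11} H. Liu and Y. Wang, \emph{A restriction theorem for the H-type groups}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2713--2720.

\bibitem[Ma16]{Ma16} M. M\u antoiu, \emph{Resolvent estimates and smoothing for homogeneous operators on graded Lie groups}, arXiv:1608.07750.

\bibitem[MM14]{MM14} A. Martini and D. M\"uller, \emph{Spectral multiplier theorems of Euclidean type on new classes of two-step stratified groups}, Proc. Lond. Math. Soc. \textbf{109} (2014), 1229--1263.

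\bibitem[MMN]{MMN} A. Martini, D. M\"uller and S. Nicolussi Golo, \emph{Spectral multipliers and wave equation for sub-Laplacians: lower regularity bounds of Euclidean type}, J. Eur. Math. Soc. \textbf{25} (2023), 785--843.

\bibitem[MaMe]{MaMe} G. Mauceri and S. Meda, \emph{Vector-valued multipliers on stratified groups}, Rev. Mat. Iberoamericana \textbf{6} (1990), 141--154.

\bibitem[Me86]{Me86} R. Melrose, \emph{Propagation for the wave group of a positive subelliptic second-order differential operator}, in: Hyperbolic equations and related topics, Academic Press, 1986, 181--192.

\bibitem[M\"u90]{Mu90} D. M\"uller, \emph{A restriction theorem for the Heisenberg group}, Ann. of Math. \textbf{131} (1990), 567--587.

\bibitem[MNSS]{MNSS} D. M\"uller, L. Niedorf, A. Seeger and B. Stovall, \emph{Bochner--Riesz means on the Heisenberg group}, arXiv:2607.02189.

\bibitem[Ni22]{NiH} L. Niedorf, \emph{An $L^p$-spectral multiplier theorem with sharp $p$-specific regularity bound on Heisenberg type groups}, arXiv:2203.01307.

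\bibitem[Ni23]{Ni} L. Niedorf, \emph{Restriction type estimates on general two-step stratified Lie groups}, arXiv:2304.12960, version of December 2024.

\bibitem[Ni24]{NiM} L. Niedorf, \emph{Spectral multipliers on M\'etivier groups}, arXiv:2412.07920.

\bibitem[St93]{St93} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem[Wo93]{Wo93} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. \textbf{159} (1993), 177--184.

\end{thebibliography}

\end{document}
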